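\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Rings of Siegel--Jacobi forms need infinitely many generators]
{Rings of Siegel--Jacobi forms need infinitely many generators: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

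\begin{abstract}
We give a short proof of the theorem of Botero, Burgos Gil, Holmes and
de Jong that rings of Siegel--Jacobi forms with fixed or bounded ratio of
index to weight are not finitely generated. We use only Fourier expansions
and the theta series of the lattice $E_8$. The proof applies in every
degree and to every subgroup of finite index of the Siegel modular group,
neat or not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Siegel--Jacobi form of degree $g$ is a holomorphic function of a point
$Z$ of the Siegel upper half space and a vector $W\in\C^g$, which
transforms like a modular form in $Z$ and like a theta function in $W$.
Geometrically, it is a section of a line bundle on a universal family of
principally polarized abelian varieties.

The basic theory is due to Eichler and Zagier \cite{EZ} for $g=1$ and to
Ziegler \cite{Ziegler} in general. Its arithmetic side was developed by
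Kramer \cite{Kramer}, and the rings of these forms were investigated by
Runge \cite{Runge}.

\subsection{Statement of the main result}

Fix $g\ge1$ and a subgroup $\Gamma$ of finite index in $\Sp(2g,\Z)$, and
let $J_{k,m}(\Gamma)$ be the space of forms of weight $k$ and index $m$
for $\Gamma$. According to \cite[Theorem 5.5]{Runge}, suitable bounds on
$m/k$ should cut out finitely generated subrings of
$\bigoplus_{k,m}J_{k,m}(\Gamma)$. Botero, Burgos Gil, Holmes and de Jong
\cite{BBHJ} refuted this by proving the following theorem, which they
state for neat $\Gamma$.

\begin{introthm}[Corollary \ref{cor:main}]\label{thm:intro}
For all integers $k,m>0$, the $\C$-algebra
$\bigoplus_{\ell\ge0}J_{\ell k,\ell m}(\Gamma)$ is not finitely generated.
The same holds for $\bigoplus_{m\le rk}J_{k,m}(\Gamma)$, for every real
$r>0$.
\end{introthm}

The proof in \cite{BBHJ}, the only earlier one known to us, shows that
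finite generation would force a certain b-divisor to be Cartier, and that
this b-divisor is not Cartier. It relies on toroidal compactifications,
Lelong numbers of plurisubharmonic metrics, Fujita approximation and
Okounkov bodies.

Our proof uses the constant term $\chi_\lambda(\phi)$ of a form $\phi$
along $W=\lambda Z$, where $\lambda$ is a real vector. The map
$\chi_\lambda$ is a ring homomorphism, and it vanishes on forms of index
$m$ unless $2m\lambda$ is integral. Thus any finite set of forms of
positive index is killed by $\chi_\lambda$ when $\lambda=(1/N,0,\dots,0)$
and $N$ is large. On the other hand, for each large $N$ an explicit
monomial in two theta series has the prescribed ratio of index to weight
and has constant term $1$.

The same argument gives information on the degrees of the generators
(Remark \ref{rem:degrees}). We do not address the other results of
\cite{BBHJ}, such as Kramer's conjecture and the asymptotic dimension
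formula.

\subsection{Earlier work on the ingredients}

Both ingredients are classical. Restriction to torsion sections
$W=\lambda Z+\mu$ goes back to \cite[Theorem 1.3]{EZ} and
\cite[Theorem 1.5]{Ziegler}; it is used in \cite[Section 4]{BBHJ} for the
easier case of the full bigraded ring. For $g=1$, the Fourier coefficients
detected by $\chi_\lambda$ are those of discriminant zero, which appear in
the theory of Eisenstein series in \cite[\S2]{EZ}. Closest to our Lemma
\ref{lem:constant} is the order at infinity of Gritsenko, Skoruppa and
Zagier \cite[Section 3]{GSZ}, who study the same asymptotics for $g=1$ and
deduce that the order is additive on products. For the theta series in
degree one see \cite[Theorem 7.1]{EZ}; our passage from a root $\alpha$ to
$N\alpha$ is the operator $U_N$ of \cite[\S4]{EZ}. What we add is the
observation that these tools suffice to prove Theorem \ref{thm:intro}.

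\subsection{Outline of the paper}

Section \ref{sec:forms} contains the definitions and the lemma on constant
terms. In Section \ref{sec:theta} we compute the constant terms of the
theta series. We also verify their transformation law, using only Poisson
summation and the standard generators of $\Sp(2g,\Z)$. In Section
\ref{sec:proof} we deduce Theorem \ref{thm:intro}.

\section{Siegel--Jacobi forms}\label{sec:forms}

In this section we fix notation and construct the homomorphisms
$\chi_\lambda$.

\subsection{Basic definitions}

Put $\e(x)=e^{2\pi ix}$. We write $\Z^{(a,b)}$, $\R^{(a,b)}$, $\C^{(a,b)}$
for the sets of $a\times b$ matrices, and $\caH_g$ for the set of
symmetric $Z\in\C^{(g,g)}$ with $\im Z>0$. For integers $k,m$, the group
$\Sp(2g,\Z)$ acts from the right on functions on
$\caH_g\times\C^{(1,g)}$ (see \cite[\S1]{Ziegler}): if
$M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ and
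$Q=CZ+D$, then
\[
 (\phi|_{k,m}M)(Z,W)=\det(Q)^{-k}\,\e(-mWQ^{-1}CW^t)\,
 \phi\bigl((AZ+B)Q^{-1},WQ^{-1}\bigr).
\]

\begin{df}\label{def:forms}
The space $J_{k,m}(\Gamma)$ consists of the holomorphic functions $\phi$
on $\caH_g\times\C^{(1,g)}$ with the following properties.
\begin{enumerate}
\item\label{it:modular} $\phi|_{k,m}M=\phi$ for $M\in\Gamma$.
\item\label{it:elliptic} For $\lambda,\mu\in\Z^{(1,g)}$,
\[
 \e\bigl(m(\lambda Z\lambda^t+2\lambda W^t)\bigr)\,
 \phi(Z,W+\lambda Z+\mu)=\phi(Z,W).
\]
\item\label{it:fourier} Each $\phi|_{k,m}M$ with $M\in\Sp(2g,\Z)$ is the
sum of a Fourier series $\sum_{T,R}c(T,R)\,\e(\tr(TZ)+WR)$. Here $T$ runs
over rational symmetric matrices with bounded denominators, $R$ runs over
$\Z^{(g,1)}$, and $c(T,R)=0$ unless
\begin{equation}\label{eq:psd}
 \begin{pmatrix}T&R/2\\R^t/2&m\end{pmatrix}
 \quad\text{is positive semidefinite.}
\end{equation}
\end{enumerate}
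\end{df}

This is the definition of \cite[Section 4.1]{BBHJ}, with the denominator
$\nu$ used there absorbed into $T$. The series in (\ref{it:fourier})
converge absolutely, being Fourier series of holomorphic functions. By
\eqref{eq:psd} there are no non-zero forms of negative index.
Multiplication of functions adds weights and indices, so
\[
 J_{*,*}(\Gamma)=\bigoplus_{k\in\Z,\ m\ge0}J_{k,m}(\Gamma)
\]
is a bigraded $\C$-algebra.

\subsection{Constant terms}

\begin{lem}\label{lem:constant}
Let $\lambda\in\R^{(1,g)}$. For every $\phi\in J_{k,m}(\Gamma)$ the limit
\begin{equation}\label{eq:chi}
 \chi_\lambda(\phi)=\lim_{y\to+\infty}
 e^{-2\pi my\lambda\lambda^t}\,\phi(iy\Id_g,\,iy\lambda)
\end{equation}
exists, and it is zero unless $2m\lambda\in\Z^{(1,g)}$. Extended linearly,
$\chi_\lambda$ is a homomorphism of $\C$-algebras $J_{*,*}(\Gamma)\to\C$.
\end{lem}

\begin{proof}
In terms of the Fourier coefficients of $\phi$, the expression under the
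limit is
\[
 \sum_{T,R}c(T,R)\,e^{-2\pi y\,q_{T,R}(\lambda)},\qquad
 q_{T,R}(x)=\sum_{j=1}^g\bigl(T_{jj}+R_jx_j+mx_j^2\bigr).
\]
The $j$-th summand of $q_{T,R}(x)$ is the value of the quadratic form
\eqref{eq:psd} at $(u_j,x_j)$, where $u_j$ is the $j$-th unit vector.
Hence $q_{T,R}\ge0$ on $\R^{(1,g)}$ whenever $c(T,R)\ne0$. For $y\ge1$ the
series is therefore dominated term by term by the absolutely convergent
series at $y=1$. So the limit exists, and it is the sum of those $c(T,R)$
for which $q_{T,R}(\lambda)=0$.

If this sum is non-zero, then $\lambda$ is a zero, hence a minimum, of one
of the non-negative polynomials $q_{T,R}$. The gradient $R^t+2m\lambda$
then vanishes, so $2m\lambda=-R^t$ is integral.

Finally, \eqref{eq:chi} is linear in $\phi$, sends $1$ to $1$, and is
multiplicative because indices add.
\end{proof}

\section{Theta series}\label{sec:theta}

In this section we produce forms with non-zero constant term. Let
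$L\subset\R^{(8,1)}$ be the lattice $E_8$. We use only that $L$ is even
and self-dual and contains a vector $\alpha$ with $\alpha^t\alpha=2$. Let
$L^g\subset\R^{(8,g)}$ be the lattice of matrices with columns in $L$. For
$v\in L$ set
\[
 \Theta_v(Z,W)=\sum_{X\in L^g}\e\bigl(\tfrac12\tr(XZX^t)+WX^tv\bigr).
\]
Since $\im Z>0$, the series converges absolutely and locally uniformly on
$\caH_g\times\C^{(1,g)}$.

\begin{lem}\label{lem:theta}
Let $v\in L$ and $n=\frac12v^tv$. Then
$\Theta_v\in J_{4,n}(\Sp(2g,\Z))$, and $\chi_\lambda(\Theta_v)=1$ for
every $\lambda\in\R^{(1,g)}$ such that $v\lambda\in L^g$.
\end{lem}

\begin{proof}
If $v\lambda\in L^g$, the substitution $X\mapsto X+v\lambda$ in the series
gives
\begin{equation}\label{eq:shift}
 \Theta_v(Z,W)=\e\bigl(n(\lambda Z\lambda^t+2\lambda W^t)\bigr)\,
 \Theta_v(Z,W+\lambda Z).
\end{equation}
Taking $Z=iy\Id_g$ and $W=0$, we find
\[
 \chi_\lambda(\Theta_v)=\lim_{y\to+\infty}\Theta_v(iy\Id_g,0)
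 =\lim_{y\to+\infty}\sum_{X\in L^g}e^{-\pi y\tr(XX^t)}=1.
\]

It remains to carry out the classical verification of Definition
\ref{def:forms}. The term of $\Theta_v$ indexed by $X$ has
$T=\frac12X^tX$ and $R=X^tv$. Both $2T$ and $R$ are integral, and the
matrix in \eqref{eq:psd} is half the Gram matrix of the columns of $X$ and
$v$. This gives (\ref{it:fourier}) for $M=\Id_{2g}$, and the case of
general $M$ will follow from (\ref{it:modular}). Property
(\ref{it:elliptic}) follows from \eqref{eq:shift} and the integrality of
$R$.

For (\ref{it:modular}), recall that $\Sp(2g,\Z)$ is generated by the
matrices
$\left(\begin{smallmatrix}\Id_g&S\\0&\Id_g\end{smallmatrix}\right)$, with
$S$ integral and symmetric, together with
$M_0=\left(\begin{smallmatrix}0&-\Id_g\\\Id_g&0\end{smallmatrix}\right)$
\cite[Anhang V]{Freitag}. The former fix $\Theta_v$, since $L$ is even and
so $\tr(TS)\in\Z$. To treat $M_0$, apply Poisson summation to a Gaussian
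and the self-dual lattice $L^g$:
\begin{multline*}
 \sum_{X\in L^g}\e\Bigl(-\tfrac12\tr\bigl((X-U)Z^{-1}(X-U)^t\bigr)\Bigr)\\
 =\det(Z/i)^4\sum_{X\in L^g}\e\bigl(\tfrac12\tr(XZX^t)+\tr(X^tU)\bigr).
\end{multline*}
This holds for $U\in\R^{(8,g)}$, hence for $U\in\C^{(8,g)}$ by analytic
continuation. For $U=vW$ it reads
\[
 \e(-nWZ^{-1}W^t)\,\Theta_v(-Z^{-1},WZ^{-1})=\det(Z)^4\,\Theta_v(Z,W),
\]
that is, $\Theta_v|_{4,n}M_0=\Theta_v$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We treat fixed and bounded ratios together.

\begin{thm}\label{thm:main}
Let $k,m>0$ be integers, and let $A$ be a subring of $J_{*,*}(\Gamma)$
that contains $J_{\ell k,\ell m}(\Sp(2g,\Z))$ for all $\ell>0$. Then $A$
is not Noetherian.
\end{thm}

\begin{proof}
Let $I\subset A$ be the ideal of those elements whose non-zero homogeneous
components all have positive index. Suppose that $I=(f_1,\dots,f_s)$.
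Choose an integer $N>0$ such that $kN^2\ge4m$ and such that $N>2m'$ for
every index $m'$ occurring in some $f_i$. Put
$\lambda=(1/N,0,\dots,0)$. Each of these indices satisfies $0<2m'/N<1$. By
Lemma \ref{lem:constant}, the homomorphism $\chi_\lambda$ therefore kills
every $f_i$, and hence all of $I$.

By Lemma \ref{lem:theta}, the forms $\Theta_{N\alpha}$ and $\Theta_0$ have
weight $4$ and indices $N^2$ and $0$, and $\chi_\lambda$ takes the value
$1$ on both. So
\[
 F_N=\Theta_{N\alpha}^{\,4m}\;\Theta_0^{\,kN^2-4m}
\]
has weight $4N^2k$ and index $4N^2m$. Thus $F_N\in I$ and
$\chi_\lambda(F_N)=1$, a contradiction.
\end{proof}

\begin{cor}\label{cor:main}
The $\C$-algebras $\bigoplus_{\ell\ge0}J_{\ell k,\ell m}(\Gamma)$, for
integers $k,m>0$, and $\bigoplus_{m\le rk}J_{k,m}(\Gamma)$, for real
$r>0$, are not finitely generated.
\end{cor}

\begin{proof}
Each algebra of the second kind contains one of the first kind, so Theorem
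\ref{thm:main} applies to both. A finitely generated $\C$-algebra is
Noetherian by Hilbert's basis theorem.
\end{proof}

\begin{rmk}\label{rem:degrees}
Let $N>0$ be an integer with $kN^2\ge4m$. Then every set of homogeneous
generators of $\bigoplus_{\ell\ge0}J_{\ell k,\ell m}(\Gamma)$ contains an
element whose degree $\ell$ satisfies
\[
 0<\ell\le4N^2\qquad\text{and}\qquad N\mid 2\ell m.
\]
Indeed, $F_N$ is a linear combination of monomials of degree $4N^2$ in the
generators. With $\lambda$ as above, $\chi_\lambda$ is non-zero on one of
these monomials, hence on each of its factors. Now apply Lemma
\ref{lem:constant} to a factor of positive degree.
\end{rmk}

\begin{rmk}
The obstruction found in \cite[Section 6.1]{BBHJ} is that the function
$(\Omega,\beta)\mapsto m\beta\Omega^{-1}\beta^t$ is not piecewise linear.
Its value at $(\Id_g,\lambda)$ is the quantity $m\lambda\lambda^t$ in
\eqref{eq:chi}, so the two proofs rest on the same quadratic behavior at
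the boundary. In \cite{BBHJ} this function is recovered from the ring by
an approximation with cusp forms, on all of which $\chi_\lambda$ vanishes.
The non-cuspidal forms $F_N$ attain the extremal growth exactly, which is
why no approximation is needed here.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{BBHJ}
A.~M. Botero, J.~I. Burgos Gil, D.~Holmes and R.~de Jong,
\emph{Rings of Siegel--Jacobi forms of bounded relative index are not
finitely generated}, Duke Math. J. \textbf{173} (2024);
arXiv:2203.14583.

\bibitem{EZ}
M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms},
Progress in Mathematics 55, Birkh\"auser, Boston, 1985.

\bibitem{Freitag}
E.~Freitag, \emph{Siegelsche Modulfunktionen}, Grundlehren der
mathematischen Wissenschaften 254, Springer, Berlin, 1983.

\bibitem{GSZ}
V.~Gritsenko, N.-P. Skoruppa and D.~Zagier, \emph{Theta blocks},
J. Eur. Math. Soc. \textbf{28} (2026), 113--169; arXiv:1907.00188.

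\bibitem{Kramer}
J.~Kramer, \emph{An arithmetic theory of Jacobi forms in higher
dimensions}, J. Reine Angew. Math. \textbf{458} (1995), 157--182.

\bibitem{Runge}
B.~Runge, \emph{Theta functions and Siegel--Jacobi forms},
Acta Math. \textbf{175} (1995), 165--196.

\bibitem{Ziegler}
C.~Ziegler, \emph{Jacobi forms of higher degree},
Abh. Math. Sem. Univ. Hamburg \textbf{59} (1989), 191--224.

\end{thebibliography}

\end{document}
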